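\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\seq}[1]{\langle #1\rangle_{n=0}^{\infty}}

\title{The Threshold Problem for Hypergeometric Sequences\\ via Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
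\maketitle

\begin{abstract}
A sequence \(\seq{u_n}\) of rational numbers is hypergeometric if
\(p(n)u_{n+1}=q(n)u_n\) for some \(p,q\in\Z[x]\). Its Threshold Problem asks
whether all of its terms are at least a given rational \(t\). For monic \(p\)
and \(q\), Kenison showed that this problem is decidable when \(p\) and \(q\)
split over an imaginary quadratic field. Assuming Schanuel's conjecture, he
also showed it decidable whenever the irrational roots of each polynomial fall
into pairs with integer sums.

We give one short proof of both theorems. In both settings, a finite non-zero
limit of the sequence is transcendental unless the roots of \(p\) and \(q\)
agree modulo \(\Z\), in which case the defining product telescopes. So the
limit can be compared with \(t\) either exactly or by approximation. The same
procedure decides the Membership Problem.
\end{abstract}

\section{Introduction}

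\subsection*{Background}

Does a recursively defined sequence ever drop below a given value? This
question, the \emph{Threshold Problem}, is unresolved even for first-order
recurrences with polynomial coefficients,
\begin{equation}\label{eq:rec}
  p(n)u_{n+1}=q(n)u_n \qquad (n\in\N_0).
\end{equation}
Here \(p,q\in\Z[x]\), no root of \(p\) lies in \(\N_0\), and \(u_0\in\Q\). The
solution \(\seq{u_n}\) is a \emph{hypergeometric sequence}, with
\emph{coefficients} \(p,q\), and the roots of \(pq\) are its
\emph{parameters}. An instance consists of \(p\), \(q\), \(u_0\) and a number
\(t\in\Q\). Threshold asks whether \(u_n\ge t\) for all \(n\). The companion
\emph{Membership Problem} asks whether \(u_n=t\) for some \(n\).

If \(p\) and \(q\) are monic, the sequence is eventually monotone, and both
problems come down to comparing its limit with \(t\). Approximating the limit
settles the comparison unless the two numbers are equal. The whole difficulty
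is to recognise equality.

\subsection*{Contributions}

Call a monic polynomial in \(\Z[x]\) \emph{paired} if its irrational roots,
counted with multiplicity, can be partitioned into pairs whose sums are
integers. We give a new proof of the two main theorems of
Kenison~\cite{Kenison}.
\begin{enumerate}
\item[(a)] Threshold is decidable when \(p\) and \(q\) are monic and split over
an imaginary quadratic field, which may vary with the instance
(Theorem~\ref{thm:quadratic}).
\item[(b)] If Schanuel's conjecture holds, then Threshold is decidable when
\(p\) and \(q\) are monic and paired (Theorem~\ref{thm:schanuel}).
\end{enumerate}
As in~\cite{Kenison}, the same conclusions hold for Membership, and the
conjecture is needed for termination only. We use no lemma
from~\cite{Kenison}. The one deep theorem we quote is that of Nesterenko, on
which the original proof of (a) also rests.

\subsection*{Approach}

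In the critical case the limit is, up to an algebraic factor and a power of
\(\pi\), a quotient \(\prod_j\sin(\pi a_j)/\prod_j\sin(\pi b_j)\). Suppose that
it is algebraic. Algebraic independence upgrades this one numerical relation to
an identity of functions,
\[
  \prod_j\sin(\pi a_jz)=c\prod_j\sin(\pi b_jz)\qquad(z\in\C).
\]
The non-zero zero nearest the origin shows that the factors cancel one by one.
Hence the roots of \(p\) and \(q\) agree modulo \(\Z\), and the limit is a
telescoping product that we can write down.

\subsection*{Related Work}

\paragraph{Threshold for hypergeometric sequences.}
The closest work is~\cite{Kenison}. From it we take the idea of applying the
reflection formula to pairs of parameters, writing the parameters in a lattice
basis, and then invoking Nesterenko's theorem or Schanuel's conjecture. The
proofs there go on to analyse an explicit equation for each instance. For (a),
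this involves treating \(\Q(\iu)\) in four subcases and then adapting the
argument to \(\Q(\sqrt d)\) according to \(d\bmod 4\). For (b), a separate
argument builds a polynomial in \(4m+4\) variables (with \(m\) the rank of the
lattice), eliminates half of them, and takes a Galois norm. That argument
treats the polynomial as non-zero and concludes that the limit differs from
\(t\). Example~\ref{ex:two} shows that equality does occur, so a test for the
zero polynomial has to be added to it.

Proposition~\ref{prop:key} replaces all of these steps by saying exactly when
the limit is algebraic. It needs no distinction between integers and
half-integers and no description of rings of integers. The resulting algorithm
computes no lattice basis and no multivariate polynomial.

\paragraph{Membership for hypergeometric sequences.}
Divisibility arguments decide Membership for rational parameters~\cite{NPSW}
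and for monic coefficients that split over a quadratic field~\cite{KNSW}. Our
Lemma~\ref{lem:limit} is a version of the reduction to gamma quotients
in~\cite[Section~3]{NPSW}, which is also used in~\cite{Kenison}. The same
section of~\cite{NPSW} contains the scheme of running an exact test alongside a
numerical one, there for rational parameters and under Rohrlich's conjecture.
Cancelling roots that differ by integers is a standard device of symbolic
summation~\cite{AP}, and appears in this context in~\cite{NPSW,KKLSSW}.

\paragraph{Infinite products.}
The evaluation of products of rational functions by gamma values goes back to
Euler; see~\cite{CS}. Murty and Weatherby~\cite{MW} used Nesterenko's theorem to
prove the transcendence of certain such products with imaginary quadratic
roots, and Proposition~\ref{prop:key} is a statement of the same kind. The last
step of its proof adapts the familiar argument that the polynomials
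\(X^n-1\), \(n\ge1\), are multiplicatively independent.

\subsection*{Structure and Outline}

Section~\ref{sec:prelim} reduces both problems to a comparison with the limit
and states the input from transcendence theory. Section~\ref{sec:paired}
contains the telescoping criterion and the decision procedure.
Section~\ref{sec:results} deduces (a) and (b), and
Section~\ref{sec:conclusion} discusses where the method stops.

\section{Preliminaries}\label{sec:prelim}

From now on \(p\) and \(q\) are monic. The letters \(\alpha\) and \(\beta\) run
over the roots of \(q\) and of \(p\) respectively, with multiplicity. We use
the standard algorithms for exact arithmetic with algebraic
numbers~\cite{Cohen}.

\paragraph{The Gamma Function.}
The function \(\Gamma\) has no zeros, and its poles are \(0,-1,-2,\dots\). Away
from the poles it satisfies~\cite[Chapter~XII]{WW}
\begin{gather}
  \Gamma(z+1)=z\,\Gamma(z),\qquad
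  \Gamma(z)\Gamma(1-z)=\frac{\pi}{\sin\pi z},\label{eq:gamma}\\
  z(z+1)\cdots(z+n-1)\sim\frac{(n-1)!\,n^{z}}{\Gamma(z)}\qquad(n\to\infty).
  \label{eq:euler}
\end{gather}
At an algebraic point with positive real part, \(\Gamma\) can be computed to
any prescribed precision, for instance from Euler's integral.

\paragraph{Reduction to the Limit.}
Compute an integer \(N\ge1\) that exceeds the modulus of every root of \(pq\)
and, if \(p\ne q\), of every root of \(q-p\). Put
\[
  G=\frac{\prod_\beta\Gamma(N-\beta)}{\prod_\alpha\Gamma(N-\alpha)}\neq0.
\]

\begin{lemma}\label{lem:limit}
The limit \(L=\lim u_n\) exists in \(\R\cup\{\pm\infty\}\).
\begin{enumerate}
\item[(i)] Given which of \(L<t\), \(L=t\), \(L>t\) holds, one can decide
Threshold and Membership.
\item[(ii)] One can effectively either identify \(L\) as one of
\(0,+\infty,-\infty\), or establish that \(\deg p=\deg q\), \(u_N\ne0\) and
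\(L=u_NG\).
\end{enumerate}
\end{lemma}

\begin{proof}
For \(n\ge N\), both \(p(n)\) and \(q(n)\) are positive and \(q(n)-p(n)\) has
constant sign. So the tail \(u_N,u_{N+1},\dots\) is constant or strictly
monotone, and \(L\) exists.

(i) All terms are at least \(t\) if and only if \(u_0,\dots,u_N\) and \(L\)
are. For Membership, inspect \(u_0,\dots,u_N\). If \(t\) is not among them, it
can occur later only if it lies strictly between \(u_N\) and \(L\). In that
case, compute the tail until it reaches or passes \(t\).

(ii) If \(u_N=0\), then \(L=0\). Otherwise, \eqref{eq:euler} gives
\[
  \frac{u_{N+n}}{u_N}
  =\prod_{k=0}^{n-1}\frac{\prod_\alpha(N-\alpha+k)}{\prod_\beta(N-\beta+k)}
  \sim G\,\bigl((n-1)!\bigr)^{\delta}\,n^{\kappa},
\]
where \(\delta=\deg q-\deg p\) and
\(\kappa=\sum_\alpha(N-\alpha)-\sum_\beta(N-\beta)\) are computable integers.
If \(\delta=\kappa=0\), then \(L=u_NG\). If not, the positive ratio
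\(u_{N+n}/u_N\) tends to \(0\) or to \(+\infty\), according as the first
non-zero entry of \((\delta,\kappa)\) is negative or positive.
\end{proof}

\paragraph{Transcendental Number Theory.}
Result (a) relies on the following theorem, and result (b) on the conjecture
after it.

\begin{theorem}[Nesterenko~\cite{Nesterenko}]\label{thm:nesterenko}
For every integer \(D\ge1\), the numbers \(\pi\) and \(\eu^{\pi\sqrt D}\) are
algebraically independent over \(\Q\).
\end{theorem}

\begin{conjecture}[Schanuel; see~\cite{Lang}]
If \(\xi_1,\dots,\xi_n\in\C\) are \(\Q\)-linearly independent, then
\(\Q(\xi_1,\dots,\xi_n,\eu^{\xi_1},\dots,\eu^{\xi_n})\) has transcendence
degree at least \(n\) over \(\Q\).
\end{conjecture}

Let \(\F\) be the algebraic closure of \(\Q(\pi)\) in \(\C\). Working over
\(\F\) lets us ignore algebraic factors and powers of \(\pi\) alike.

\begin{definition}
A number field \(K\subset\C\) is \emph{free} if, whenever
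\(1,\omega_1,\dots,\omega_s\in K\) are \(\Q\)-linearly independent, the numbers
\(\eu^{\pi\iu\omega_1},\dots,\eu^{\pi\iu\omega_s}\) are algebraically
independent over \(\F\).
\end{definition}

\section{Hypergeometric Sequences with Paired Parameters}\label{sec:paired}

Say that \((p,q)\) \emph{telescopes} if the roots of \(q\) and \(p\) can be
listed as \(\alpha_1,\dots,\alpha_d\) and \(\beta_1,\dots,\beta_d\) with
\(\alpha_j-\beta_j\in\Z\) for every \(j\). This is decidable. When it holds,
the first identity in~\eqref{eq:gamma} evaluates each quotient
\(\Gamma(N-\beta_j)/\Gamma(N-\alpha_j)\), and so \(G\) is an algebraic number
that we can compute exactly. The heart of the paper is the converse.

\begin{proposition}\label{prop:key}
Let \(p\) and \(q\) be paired polynomials of equal degree that split over a
free number field. If \(G\) is algebraic, then \((p,q)\) telescopes.
\end{proposition}

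\begin{proof}
\emph{From gamma values to sines.}
Let \(\Lambda\) be the additive group generated by \(1\) and the roots of
\(pq\). It consists of algebraic integers, so \(\Lambda\cap\Q=\Z\). Thus
\(\Lambda/\Z\) is finitely generated and torsion-free, and we can write
\[
  \Lambda=\Z\oplus W,\qquad W=\Z\omega_1\oplus\dots\oplus\Z\omega_s.
\]
Since \(q\) is paired, its irrational roots are congruent modulo \(\Z\) to
\(a_1,-a_1,\dots,a_k,-a_k\) for some non-zero \(a_j\in W\). Likewise, those of
\(p\) are congruent to \(b_1,-b_1,\dots,b_l,-b_l\) for some non-zero
\(b_j\in W\).

A rational root is an integer, and its gamma factor in \(G\) is a factorial.
By~\eqref{eq:gamma}, the two gamma factors of a pair congruent to \(a,-a\)
multiply to a non-zero algebraic multiple of
\(\Gamma(a)\Gamma(1-a)=\pi/\sin\pi a\). As \(G\) is algebraic and non-zero, it
follows that
\begin{equation}\label{eq:value}
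  \prod_{j=1}^k\sin(\pi a_j)=c\prod_{j=1}^l\sin(\pi b_j)
  \qquad\text{for some non-zero }c\in\F.
\end{equation}

\emph{From numbers to functions.}
For \(w=n_1\omega_1+\dots+n_s\omega_s\in W\), consider the Laurent polynomial
\[
  S_w=\frac{X_1^{n_1}\cdots X_s^{n_s}-X_1^{-n_1}\cdots X_s^{-n_s}}{2\iu}.
\]
Its value at the point
\(P(z)=(\eu^{\pi\iu\omega_1z},\dots,\eu^{\pi\iu\omega_sz})\) is
\(\sin(\pi wz)\). By~\eqref{eq:value}, the Laurent polynomial
\(\prod_jS_{a_j}-c\prod_jS_{b_j}\) vanishes at \(P(1)\). Its coefficients lie
in \(\F\), and by freeness the coordinates of \(P(1)\) are algebraically
independent over \(\F\). So it is the zero polynomial, and evaluating it at
\(P(z)\) gives
\begin{equation}\label{eq:function}
  \prod_{j=1}^k\sin(\pi a_jz)=c\prod_{j=1}^l\sin(\pi b_jz)
  \qquad\text{for all }z\in\C.
\end{equation}

\emph{Comparing zeros.}
For as long as some \(a_j\) equals some \(\pm b_{j'}\), cancel the two
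corresponding factors from~\eqref{eq:function} and absorb the sign into \(c\).
The identity persists by continuity. Suppose that a factor survives. Among the
surviving \(a_j\) and \(b_j\), choose one of greatest modulus; by symmetry we
may assume that it is some \(a=a_j\). At \(z=1/a\) the left side vanishes, so
\(\sin(\pi b/a)=0\) for some surviving \(b=b_{j'}\). Then \(b/a\) is a non-zero
integer of modulus at most \(1\). Hence \(b=\pm a\), and these two factors
would have been cancelled.

So no factor survives, which means that the irrational roots of \(p\) and of
\(q\) agree modulo \(\Z\), with multiplicity. The remaining roots are integers,
and \(p\) and \(q\) have equally many of them because their degrees are equal.
\end{proof}

\begin{proposition}\label{prop:procedure}
There is a procedure for Threshold and Membership with monic coefficients that
never gives a wrong answer, and that halts whenever \(p\) and \(q\) are paired
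and split over a free number field.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:limit}, it suffices to compare \(L\) with \(t\) in the case
that \(\deg p=\deg q\), \(u_N\ne0\) and \(L=u_NG\). If \((p,q)\) telescopes,
compute \(L\) exactly and compare. Otherwise, compute smaller and smaller
intervals around \(L\) until one of them excludes \(t\). Any answer is correct.
Under the stated hypotheses the second branch halts, because \(L\) is then
transcendental by Proposition~\ref{prop:key}.
\end{proof}

\begin{example}\label{ex:two}
We illustrate the two branches. First take \(u_0=2\),
\[
  q=(x^2+1)\bigl((x+1)^2+2\bigr),\qquad p=(x^2+2)\bigl((x+1)^2+1\bigr).
\]
The roots \(\pm\iu,\,-1\pm\iu\sqrt2\) of \(q\) agree modulo \(\Z\) with the
roots \(-1\pm\iu,\,\pm\iu\sqrt2\) of \(p\). Indeed, \(u_n=(n^2+2)/(n^2+1)\)
decreases to \(L=1\). The answer to Threshold for \(t=1\) is yes, although no
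approximation of \(L\) could certify it.

Next take \(u_0=1\), \(q=(x+1)^2+1\) and \(p=(x+1)^2+4\). The roots
\(-1\pm\iu\) and \(-1\pm2\iu\) do not agree modulo \(\Z\), so the procedure
approximates. The sequence decreases to \(L=1/\cosh\pi=0.0862\dots\), and the
answer is yes for \(t=1/12\) and no for \(t=1/11\).
\end{example}

\section{Decidability Results}\label{sec:results}

It remains to check the hypotheses of Proposition~\ref{prop:procedure}.

\subsection{Imaginary Quadratic Parameters}

\begin{theorem}\label{thm:quadratic}
Threshold and Membership are decidable for hypergeometric sequences whose
coefficients are monic and split over some imaginary quadratic field.
\end{theorem}

\begin{proof}
Let the field be \(K=\Q(\iu\sqrt D)\), with \(D\) a positive integer. The
irrational roots of \(p\) and of \(q\) come in conjugate pairs. The sum of such
a pair is a rational algebraic integer, so \(p\) and \(q\) are paired.

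To see that \(K\) is free, note that \(s\le1\) in the definition, since
\([K:\Q]=2\). So let \(\omega=a+b\iu\sqrt D\) with \(a,b\in\Q\) and \(b\ne0\).
Then \(\eu^{\pi\iu\omega}=\eu^{\pi\iu a}\eu^{-\pi b\sqrt D}\) is a root of
unity times a non-zero rational power of \(\eu^{\pi\sqrt D}\). By
Theorem~\ref{thm:nesterenko} it is transcendental over \(\F\). Now apply
Proposition~\ref{prop:procedure}, whose procedure does not depend on \(K\).
\end{proof}

\subsection{Conditional Decidability under Schanuel's Conjecture}

The hypothesis in~\cite[Section~4]{Kenison} is that the irrational roots of
each coefficient admit a perfect matching into pairs \(\rho+w,\rho-w\), where
\(\rho\in\frac12\Z\) and \(w\notin\frac12\Z\) is algebraic. Two irrational
roots have this form exactly when their sum is an integer. So that hypothesis
says precisely that \(p\) and \(q\) are paired.

\begin{theorem}\label{thm:schanuel}
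If Schanuel's conjecture holds, then Threshold and Membership are decidable for
hypergeometric sequences whose coefficients are monic and paired.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:procedure}, it suffices to show that every number
field is free. Let \(1,\omega_1,\dots,\omega_s\) be \(\Q\)-linearly independent
algebraic numbers, and apply the conjecture to
\(\pi\iu,\pi\iu\omega_1,\dots,\pi\iu\omega_s\). These \(s+1\) numbers lie in
\(\F\), as does \(\eu^{\pi\iu}=-1\). Hence
\(\F(\eu^{\pi\iu\omega_1},\dots,\eu^{\pi\iu\omega_s})\) has transcendence
degree at least \(s+1\) over \(\Q\). Since \(\F\) has transcendence degree
\(1\), the \(s\) exponentials are algebraically independent over \(\F\).
\end{proof}

\begin{remark}
The special classes listed in~\cite[Section~4.1]{Kenison} follow at once.
Products of paired polynomials are paired, and a monic \(f\in\Z[x]\) is paired
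if \(f(m-x)=\pm f(x)\) for some \(m\in\Z\). This covers all linear and
quadratic polynomials, and all even ones, such as \(x^{2d}-a\) and the
cyclotomic polynomials \(\Phi_{4d}\). It also covers an irreducible \(f\) with
a root \(\gamma\) of rational real part: here \(m=\gamma+\bar\gamma\) is an
integer, and \(f(m-x)\) shares the root \(\gamma\) with \(f\).
\end{remark}

\section{Conclusion}\label{sec:conclusion}

\paragraph{Summary.}
Both theorems of~\cite{Kenison} follow from a single criterion: for paired
coefficients over a free field, a finite non-zero limit is algebraic only if
the product telescopes. Nesterenko's theorem and Schanuel's conjecture each
enter once, to show that a field is free.

\paragraph{Obstacles.}
The criterion fails for non-monic coefficients, even over \(\Q(\iu)\). The
classical products for \(\sinh\) and \(\cosh\) give
\[
  \prod_{n=1}^\infty\frac{(n^2+4)(2n-1)^2}{(n^2+1)\bigl((2n-1)^2+4\bigr)}
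  =\frac{\sinh2\pi}{2\sinh\pi\,\cosh\pi}=1,
\]
although the roots \(\pm2\iu,\frac12,\frac12\) and
\(\pm\iu,\frac12\pm\iu\) do not agree modulo \(\Z\). The proof breaks down
because \(\Lambda/\Z\) now has torsion. For coefficients that are not paired,
the reflection formula no longer removes all the gamma values.

\paragraph{Directions for Future Work.}
The procedure of Proposition~\ref{prop:procedure} is correct for all monic
coefficients. It can fail to halt only if the limit is a non-zero rational
number and \((p,q)\) does not telescope. Can this happen? If it cannot, then
Threshold and Membership are decidable for all monic coefficients.

\end{document}
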